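\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\out}{\mathrm{Out}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\FS}{\mathcal{FS}_N}
\newcommand{\FSr}{\mathcal{FS}_N^r}
\newcommand{\X}{\mathcal{X}_N}
\newcommand{\Xr}{\mathcal{X}_N^r}
\newcommand{\CV}{\mathcal{CV}_N}
\newcommand{\CVr}{\mathcal{CV}_N^r}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\aug}{\widehat{C}}

\title[The dualizing module of $\out(F_N)$]{A direct proof of the Wade--Wasserman theorem on the dualizing module of $\out(F_N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

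\begin{document}

\begin{abstract}
Wade and Wasserman described the dualizing module of $\out(F_N)$, and the homology of the simplicial boundary of Outer space, using local (co)homology along the spine. We give a short proof of their theorem that needs no thickening of the spine and no cap product. It includes a single elementary calculation showing that both reduced and unreduced Outer space have local homology only in the top degree.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Duality groups}

Following Bieri and Eckmann \cite{BE}, one calls $G$ a \emph{duality group} of dimension $d$ when, for some $G$-module $D$, there are natural isomorphisms
\[ H^k(G;A)\cong H_{d-k}(G;A\otimes D) \]
for all $k$ and all $G$-modules $A$. The \emph{dualizing module} $D$ is then $H^d(G;\Z G)$.

Fix $N\geq 2$. Bestvina and Feighn \cite{BF} proved that the torsion-free subgroups of finite index in $\out(F_N)$ are duality groups of dimension $2N-3$. Their dualizing modules are all restrictions of
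\[ D=H^{2N-3}(\out(F_N);\Z\out(F_N)), \]
which is called the dualizing module of $\out(F_N)$ \cite[Section~VIII.11]{Brown}.

Harer \cite{Harer} identified the corresponding module for a mapping class group with the reduced homology of the curve complex, which plays the role of a boundary of Teichm\"uller space. His argument relies on Teichm\"uller space being a manifold. Outer space is singular, and the theorem below shows how its singularities enter the picture.

\subsection{Outer space and its simplicial boundary}

The \emph{free splitting complex} $\FS$ is the order complex of the poset of nontrivial minimal actions of $F_N$ on simplicial trees with trivial edge stabilizers, ordered by collapse. The free actions span the \emph{spine} $\X$, and the other actions span the \emph{simplicial boundary} $\partial\FS$. Outer space is the open subset $\CV=\FS-\partial\FS$. Keeping only those splittings whose quotient graph has no separating edge gives the \emph{reduced} versions $\FSr$, $\Xr$, $\partial\FSr$ and $\CVr$.

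\begin{thmA}[Wade--Wasserman {\cite[Section~1.4]{WW}}]\label{t:main}
Let $h^{2N-3}$ and $h_r^{2N-3}$ be the top-degree local cohomology cosheaves of $\X$ and $\Xr$. There are isomorphisms of $\out(F_N)$-modules
\begin{equation}\label{e:first}
\begin{aligned}
D&\cong H_c^{2N-3}(\X;\Z)\cong H_0(\X;h^{2N-3}),\\
D&\cong H_c^{2N-3}(\Xr;\Z)\cong H_0(\Xr;h_r^{2N-3}).
\end{aligned}
\end{equation}
The local homology sheaves $h_*(\CV)$ and $h_*(\CVr)$ are concentrated in degree $3N-4$, and for every $k$ there are isomorphisms of $\out(F_N)$-modules
\begin{equation}\label{e:second}
\begin{aligned}
\widetilde H_{3N-5-k}(\partial\FS;\Z)&\cong H^k_c(\X;h_*(\CV)|_{\X}),\\
\widetilde H_{3N-5-k}(\partial\FSr;\Z)&\cong H^k_c(\Xr;h_*(\CVr)|_{\Xr}).
\end{aligned}
\end{equation}
\end{thmA}

We have made two notational corrections to the statement in \cite{WW}. The last group is taken over $\Xr$, where its coefficients are defined. Also, the homology in \eqref{e:second} is reduced, as the proof in \cite{WW} requires; this matters only when $k=3N-5$.

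\subsection{The original proof, and what replaces it}

The proof in \cite{WW} rests on a duality theorem for Cohen--Macaulay (CM) complexes from the companion paper \cite{WW1}. For \eqref{e:first}, it is applied to the spine, which is CM by a theorem of Vogtmann \cite{Vogtmann}. The complex $\FS$ is not locally finite, so for \eqref{e:second} Wade and Wasserman build a thickened spine inside its barycentric subdivision. They prove that the thickening is CM, using \cite{Vogtmann} again. They then find the homotopy type of its boundary using Quillen's fiber lemma and results of Br\"uck and Gupta \cite{BG}.

Our proof has three parts.
\begin{enumerate}[(i)]
\item The isomorphism $H_0(X;h^d)\cong H^d_c(X;\Z)$ holds for \emph{every} locally finite $d$-complex $X$, because $H_0$ is right exact. No CM condition is involved.
\item For \eqref{e:second}, we resolve the local homology sheaf by local chains in the \emph{unsubdivided} simplicial completion of Outer space. Each simplex contributes a constant sheaf on a finite cone in the spine. The resolution is therefore acyclic, and its compactly supported sections are the chains of the completion relative to its boundary. Nothing is required of the links at the boundary, so no thickening is needed.
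\item Exactness of this resolution is a statement about complexes of trees. We prove it by cutting each tree along the path between two leaves. One induction covers the reduced and unreduced cases.
\end{enumerate}

Besides standard descriptions of the spaces involved, we quote three theorems. The theorem of Bestvina and Feighn serves only to justify the name of $D$. The contractibility of the spines \cite{CV} is used for \eqref{e:first}. Hatcher's contractibility theorem for sphere complexes \cite{Hatcher} is used for \eqref{e:second}, where it takes the place of \cite{BG}. We use no result from \cite{WW}, \cite{WW1}, \cite{Vogtmann} or \cite{BG}.

The resolution in (ii) is a variant of Zeeman's double complex \cite{Zeeman,McCrory}, which also underlies \cite{WW1}. The conclusion of (iii) is the homological form of a result of Vogtmann \cite{Vogtmann}. Remark~\ref{r:related} gives further attributions.

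\subsection{The structure of this article}

Section~\ref{s:sheaves} carries out (i) and (ii) for general simplicial complexes. Section~\ref{s:outer} checks the hypotheses for Outer space, including (iii), and deduces Theorem~\ref{t:main}.

\section{Sheaves and cosheaves of local chains}\label{s:sheaves}

\subsection{Sheaves and cosheaves}

Let $X$ be a locally finite simplicial complex, and write $X_k$ for its set of $k$-simplices. A \emph{sheaf} $\mathcal F$ is a covariant functor from the poset of simplices of $X$ to abelian groups, and a \emph{cosheaf} $\mathcal G$ is a contravariant one. The groups $H^*_c(X;\mathcal F)$ and $H_*(X;\mathcal G)$ are computed from
\[ C_c^k(X;\mathcal F)=\bigoplus_{\sigma\in X_k}\mathcal F(\sigma),\qquad C_k(X;\mathcal G)=\bigoplus_{\sigma\in X_k}\mathcal G(\sigma), \]
with differentials the usual signed sums of structure maps. Both constructions are exact in the coefficients and commute with direct sums. In particular, short exact sequences of coefficients give long exact sequences.

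For a finite subcomplex $K\subset X$, let $\Z_K$ be the sheaf, or cosheaf, that is constantly $\Z$ on the simplices of $K$ and zero on all other simplices. Its (co)chain complex is the ordinary one of $K$. Hence:
\begin{equation}\label{e:cone}
\text{if $K$ is a cone, then $H^*_c(X;\Z_K)$ and $H_*(X;\Z_K)$ are $\Z$, in degree $0$.}
\end{equation}

\subsection{Local homology and local cohomology}

Let $T$ be a simplex of a simplicial complex $S$. Write $C^T_\bullet(S)$ for the oriented chain complex of $S$ relative to the complement of the open star of $T$. It has a basis indexed by the simplices containing $T$, and it computes $H_*(S,S-x)$ for any point $x$ in the interior of $T$. The quotient maps $C^T_\bullet(S)\to C^{T'}_\bullet(S)$, for $T\leq T'$, make these groups into the \emph{local homology sheaf} $h_*$.

For a simplex $\sigma$ of a locally finite complex $X$, the dual of $C^\sigma_\bullet(X)$ is the subcomplex $C_\sigma^\bullet(X)\subset C_c^\bullet(X;\Z)$ spanned by the cochains $\alpha^*$ dual to simplices $\alpha\geq\sigma$. Its cohomology groups, with the maps induced by inclusion, form the \emph{local cohomology cosheaf} $h^*$.

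\subsection{A presentation of the local cohomology cosheaf}

\begin{proposition}\label{p:presentation}
If $X$ is a locally finite simplicial complex of dimension $d$, then $H_0(X;h^d)\cong H^d_c(X;\Z)$, equivariantly for the automorphisms of $X$.
\end{proposition}

\begin{proof}
Let $\cC^j$ be the cosheaf $\sigma\mapsto C^j_\sigma(X)$. As $X$ has no $(d+1)$-simplices, the sequence
\[ \cC^{d-1}\to\cC^d\to h^d\to 0 \]
is exact. The cochain $\alpha^*$ lies in $\cC^j(\sigma)$ precisely when $\sigma$ is a face of $\alpha$. Thus $\cC^j=\bigoplus_{\alpha\in X_j}\Z_\alpha$, where $\alpha$ is regarded as a closed simplex. By \eqref{e:cone}, the inclusions $C^j_\sigma(X)\subset C^j_c(X;\Z)$ induce an isomorphism $H_0(X;\cC^j)\cong C^j_c(X;\Z)$. It commutes with coboundaries and with automorphisms. Since $H_0(X;-)$ is right exact, $H_0(X;h^d)$ is the cokernel of $C_c^{d-1}(X;\Z)\to C_c^d(X;\Z)$, which is $H^d_c(X;\Z)$.
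\end{proof}

\subsection{A resolution of the local homology sheaf}

Let $S$ be a simplicial complex of dimension at most $n$, not necessarily locally finite. Let $\partial S$ be a subcomplex such that every simplex outside $\partial S$ has finite link. The \emph{spine} $X$ of $(S,\partial S)$ is the order complex of the poset of simplices outside $\partial S$. It is a locally finite subcomplex of the barycentric subdivision of $S$, and it lies in the open set $U=S-\partial S$.

For a simplex $\sigma=(T_0<\dots<T_k)$ of $X$, put $\max\sigma=T_k$. The interior of $\sigma$ lies in the interior of $\max\sigma$, and the open star of $\sigma$ in the subdivision lies in the open star of $\max\sigma$ in $S$. Both stars compute the local homology at an interior point of $\sigma$. The restriction to $X$ of the local homology sheaf of $U$ is therefore
\[ h_*(U)|_X\colon\ \sigma\longmapsto H_*\bigl(C^{\max\sigma}_\bullet(S)\bigr), \]
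with structure maps induced by the quotient maps.

\begin{proposition}\label{p:resolution}
Suppose that $C^T_\bullet(S)$ has homology only in degree $n$ for every simplex $T$ outside $\partial S$. Then for all $k$,
\[ H^k_c(X;h_n(U)|_X)\cong H_{n-k}(S,\partial S;\Z), \]
equivariantly for the automorphisms of $(S,\partial S)$.
\end{proposition}

\begin{proof}
Let $\cC_q$ be the sheaf $\sigma\mapsto C_q^{\max\sigma}(S)$ on $X$. The hypothesis says that
\begin{equation}\label{e:res}
0\to h_n(U)|_X\to\cC_n\to\cC_{n-1}\to\dots\to\cC_0\to0
\end{equation}
is exact. For a simplex $T$ of $S$, let $X_{\leq T}$ be the full subcomplex of $X$ whose vertices are the faces of $T$ outside $\partial S$. It is empty if $T\in\partial S$, and otherwise it is a finite cone with apex $T$. A $q$-simplex $T$ is a basis element of $\cC_q(\sigma)$ precisely when $\max\sigma\leq T$, that is, when $\sigma$ lies in $X_{\leq T}$. Hence
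\[ \cC_q=\bigoplus_{T\notin\partial S,\ \dim T=q}\Z_{X_{\leq T}}. \]
By \eqref{e:cone}, $H^p_c(X;\cC_q)=0$ for $p>0$, and $H^0_c(X;\cC_q)$ has one basis element for each $q$-simplex outside $\partial S$. More precisely, the quotient maps $C_q(S,\partial S)\to C_q^V(S)$, as $V$ runs over the vertices of $X$, assemble to an isomorphism
\[ C_q(S,\partial S)\cong H^0_c(X;\cC_q). \]
It commutes with boundary maps and with automorphisms, because the quotient maps do.

Thus \eqref{e:res} is a resolution by sheaves with no higher cohomology. By dimension shifting, $H^k_c(X;h_n(U)|_X)$ is the $k$th cohomology group of the complex obtained by applying $H^0_c(X;-)$ to the resolution. That complex is $C_n(S,\partial S)\to C_{n-1}(S,\partial S)\to\cdots$, with $C_{n-k}(S,\partial S)$ in position $k$.
\end{proof}

\section{The dualizing module and the simplicial boundary}\label{s:outer}

\subsection{Sphere system preliminaries}

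Let $M=M_{g,s}$ be the connected sum of $g$ copies of $S^1\times S^2$ (the $3$-sphere if $g=0$) with $s$ open balls removed. We call $g$ its \emph{genus}. The \emph{sphere complex} $\Sph(M)$ has a vertex for each isotopy class of embedded $2$-spheres that neither bound a ball nor are parallel to the boundary. Its simplices are the systems of such classes that can be realized disjointly, and it is finite-dimensional. Let $\Sph^r(M)$ be the full subcomplex on the nonseparating spheres.

We use the following standard dictionary; see \cite{Hatcher} and \cite{AS}, or the summary in \cite[Section~2.3]{Brueck}.

\begin{enumerate}[(S1)]
\item Cutting $M$ along a system $T$ gives pieces $M_v$, each of the form $M_{g',s'}$, indexed by the vertices of the dual graph $\Gamma_T$. The link of $T$ in $\Sph(M)$ is the join of the complexes $\Sph(M_v)$. A sphere of $T$ separates $M$ exactly when its edge separates $\Gamma_T$.
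\item The vertices of $\Sph(M_{0,s})$ correspond to the partitions of the set of boundary spheres into two sides, each with at least two elements. Vertices span a simplex exactly when they are pairwise \emph{compatible}, meaning that a side of one is contained in a side of the other.
\item The complex $\Sph(M_{N,0})$ has dimension $3N-4$. The barycentric subdivisions of $\Sph(M_{N,0})$ and $\Sph^r(M_{N,0})$ are equivariantly isomorphic to $\FS$ and $\FSr$. A system $T$ gives a free action exactly when all its pieces have genus $0$. In that case we call $T$ \emph{complete}; the graph $\Gamma_T$ then has rank $N$ and all valences at least $3$.
\end{enumerate}

\begin{theorem}[Hatcher {\cite[Theorem~2.1 and Lemma~2.2]{Hatcher}}]\label{t:hatcher}
If $g\geq1$, then $\Sph(M_{g,s})$ is contractible.
\end{theorem}

\begin{theorem}[Culler--Vogtmann \cite{CV}]\label{t:cv}
The spines $\X$ and $\Xr$ are contractible complexes of dimension $2N-3$, on which $\out(F_N)$ acts with finite stabilizers and finitely many orbits of simplices.
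\end{theorem}

For a simplicial complex $K$, let $\aug(K)$ be its augmented chain complex \emph{graded by number of vertices}, so that the empty simplex has degree $0$. With this grading $\aug(K\ast L)=\aug(K)\otimes\aug(L)$, and $C^T_\bullet(S)$ is $\aug(\lk_S T)$ shifted up by $\dim T$.

The reduced counterpart of Theorem~\ref{t:hatcher} is well known. We include the usual link argument, in the homological form that we need.

\begin{lemma}\label{l:acyclic}
If $M=M_{g,s}$ with $g\geq 1$, then $\Sph^r(M)$ is acyclic.
\end{lemma}

\begin{proof}
Induct on $\dim\Sph(M)$. Filter $\aug(\Sph(M))$ by the number of separating spheres in a simplex. The bottom term is $\aug(\Sph^r(M))$, so by Theorem~\ref{t:hatcher} it suffices to show that the later quotients are acyclic. Each is a direct sum of shifted complexes $\aug(L_T)$, where $T$ is a nonempty system of separating spheres and $L_T$ is the part of its link spanned by nonseparating spheres.

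The graph $\Gamma_T$ is a tree. So a sphere in $M_v$ separates $M$ exactly when it separates $M_v$, and $L_T$ is the join of the $\Sph^r(M_v)$. The genera of the pieces add up to $g$, so some $M_v$ has positive genus. By (S1) we have $\dim\Sph(M_v)<\dim\Sph(M)$. By induction $\Sph^r(M_v)$ is acyclic, and hence so is the join $L_T$.
\end{proof}

\subsection{The local homology of Outer space}

Let $H$ be a finite set with an equivalence relation. Call a subset of $H$ \emph{unsaturated} if it is not a union of equivalence classes. For an unsaturated set $A$ with $|A|\geq2$, define a simplicial complex $\Delta(A)$ as follows. Its vertices are the unsaturated sets $B\subsetneq A$ with $|B|\geq2$. Its simplices are the families of vertices in which any two members are nested or disjoint.

A simplex of $\Delta(A)$ can be pictured as a rooted tree with leaf set $A$. The next proof sorts these trees according to the subtrees that hang off the path from the root to a well-chosen leaf.

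\begin{lemma}\label{l:trees}
The homology of $\aug(\Delta(A))$ is free abelian and concentrated in degree $|A|-2$.
\end{lemma}

\begin{proof}
Induct on $|A|$. Choose $a\in A$ equivalent to an element outside $A$. Then \emph{every subset of $A$ containing $a$ is unsaturated}.

Given a possibly empty simplex $F$, consider those members of $F$ that do not contain $a$. The maximal ones, together with the singletons that they leave uncovered, form a partition $\pi(F)$ of $A-\{a\}$. Deleting a member of $F$ strictly refines $\pi(F)$ if that member is a part of $\pi(F)$, and otherwise leaves $\pi(F)$ unchanged. So the simplices $F$ for which $\pi(F)$ has at least $m$ parts span a subcomplex of $\aug(\Delta(A))$. The quotients of this finite filtration are direct sums of complexes $C_\pi$, where $C_\pi$ is spanned by the $F$ with $\pi(F)=\pi$.

Fix a partition $\pi=\{P_1,\dots,P_m\}$ that occurs, numbered so that $P_1,\dots,P_t$ are the parts with at least two elements. These $t$ parts are unsaturated. A simplex $F$ with $\pi(F)=\pi$ consists of
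\begin{itemize}
\item the sets $P_1,\dots,P_t$;
\item a possibly empty simplex of $\Delta(P_i)$, for each $i\leq t$; and
\item a possibly empty chain of sets of the form $\{a\}\cup\bigcup_{i\in I}P_i$, where $I$ is a nonempty proper subset of $\{1,\dots,m\}$.
\end{itemize}
Indeed, a member containing $a$ either contains or misses each $P_i$, and two members containing $a$ must be nested. Conversely, by the choice of $a$, all such data give a simplex $F$ with $\pi(F)=\pi$.

The chains in the last item form the barycentric subdivision $\Sigma$ of the boundary of an $(m-1)$-simplex (empty if $m=1$). So $\aug(\Sigma)$ has homology $\Z$, in degree $m-1$. We have shown that $C_\pi$ is
\[ \aug(\Sigma)\otimes\aug(\Delta(P_1))\otimes\dots\otimes\aug(\Delta(P_t)), \]
shifted up by $t$. By induction and the K\"unneth formula, its homology is free abelian and concentrated in degree
\[ t+(m-1)+\sum_{i=1}^t(|P_i|-2)=(m-1)+\sum_{i=1}^m(|P_i|-1)=|A|-2. \]
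When $|A|=2$ we have $t=0$, so this also starts the induction. The degree does not depend on $\pi$, and the long exact sequences of the filtration finish the proof.
\end{proof}

\begin{proposition}\label{p:local}
Let $S$ be $\Sph(M_{N,0})$ or $\Sph^r(M_{N,0})$, and let $T$ be a complete system in $S$. Then $\lk_S T$ is finite, and $C_\bullet^T(S)$ has homology only in degree $3N-4$.
\end{proposition}

\begin{proof}
Let $H_v$ be the set of half-edges of $\Gamma_T$ at a vertex $v$; these are the boundary spheres of $M_v$. In the unreduced case, declare all elements of $H_v$ equivalent. In the reduced case, declare two of them equivalent if they lead into the same component of the topological space $\Gamma_T-\{v\}$.

In both cases, the sphere in $M_v$ with sides $B$ and $H_v-B$ is a vertex of $S$ exactly when $B$ is unsaturated. This is clear in the unreduced case. In the reduced case, the new edge of the dual graph is nonseparating exactly when some component of $\Gamma_T-\{v\}$ is attached to both sides.

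No equivalence class is a singleton: in the unreduced case $|H_v|\geq3$, and in the reduced case $\Gamma_T$ has no separating edge. Pick any $b_v\in H_v$. Then $A_v=H_v-\{b_v\}$ is unsaturated. Record each partition of $H_v$ by its side not containing $b_v$. Two partitions are compatible exactly when these sides are nested or disjoint. By (S1) and (S2), $\lk_S T$ is therefore the join of the finite complexes $\Delta(A_v)$.

Suppose that $\Gamma_T$ has $E$ edges and $V$ vertices, so that $\dim T=E-1$ and $E-V=N-1$. By Lemma~\ref{l:trees} and the K\"unneth formula, the homology of $C^T_\bullet(S)$ is concentrated in degree
\[ (E-1)+\sum_v(|H_v|-3)=(E-1)+(2E-3V)=3N-4. \qedhere \]
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We treat the two versions together. Let $S$ be $\Sph(M_{N,0})$ or $\Sph^r(M_{N,0})$, and let $\partial S$ be the subcomplex of incomplete systems. By (S3), the spine $X$ of this pair is $\X$ or $\Xr$, the open set $U=S-\partial S$ is $\CV$ or $\CVr$, and $\partial S$ subdivides to $\partial\FS$ or $\partial\FSr$.

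If a group $G$ acts on a contractible complex with finite stabilizers and finitely many orbits of cells, then $H^*(G;\Z G)$ is isomorphic as a $G$-module to the compactly supported cohomology of the complex \cite[Section~VIII.7]{Brown}. So Theorem~\ref{t:cv} and Proposition~\ref{p:presentation} give
\[ D\cong H^{2N-3}_c(X;\Z)\cong H_0(X;h^{2N-3}), \]
where $h^{2N-3}$ here denotes the local cohomology cosheaf of $X$. This is \eqref{e:first}.

By Proposition~\ref{p:local}, the local homology of $U$ is concentrated in degree $n=3N-4$, and Proposition~\ref{p:resolution} applies. The complex $S$ is acyclic by Theorem~\ref{t:hatcher} or Lemma~\ref{l:acyclic}, so the long exact sequence of the pair gives
\[ H^k_c(X;h_*(U)|_X)\cong H_{3N-4-k}(S,\partial S;\Z)\cong\widetilde H_{3N-5-k}(\partial S;\Z). \]
This is \eqref{e:second}. All the isomorphisms used are $\out(F_N)$-equivariant.
\end{proof}

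\begin{remark}[Related work]\label{r:related}
Wade and Wasserman \cite{WW1} prove their duality theorem with a double complex of local chains over a full subcomplex of a locally finite CM complex. This builds on work of Zeeman \cite{Zeeman} and McCrory \cite{McCrory}. The proof of Proposition~\ref{p:resolution} uses the same mechanism, except that it pairs simplices of the spine with simplices of the unsubdivided complex $S$. The results of \cite{WW1} go further, for instance by identifying the isomorphisms with cap products, but Theorem~\ref{t:main} does not need this. Lazarev and Voronov \cite{LV} apply related sheaf theory to the moduli space of graphs.

Vogtmann \cite{Vogtmann} proved the stronger statement that the links in Proposition~\ref{p:local} are homotopy equivalent to wedges of spheres. When $H$ is a single equivalence class, $\Delta(A)$ is the space of trees studied by Robinson and Whitehouse \cite{RW}. Filtering a complex of trees or graphs along a distinguished path or cycle is a familiar device; see for example Ward \cite{Ward} and Carter and Ward \cite{CW}. The observation that makes it work in Lemma~\ref{l:trees} is that the path can be chosen so that no edge on it is separating.
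\end{remark}

\begin{thebibliography}{WW24b}

\bibitem[AS11]{AS}
J.~Aramayona and J.~Souto.
Automorphisms of the graph of free splittings.
\emph{Michigan Math. J.}, 60:483--493, 2011.

\bibitem[BE73]{BE}
R.~Bieri and B.~Eckmann.
Groups with homological duality generalizing Poincar\'e duality.
\emph{Invent. Math.}, 20:103--124, 1973.

\bibitem[BF00]{BF}
M.~Bestvina and M.~Feighn.
The topology at infinity of $\out(F_n)$.
\emph{Invent. Math.}, 140(3):651--692, 2000.

\bibitem[BG20]{BG}
B.~Br\"uck and R.~Gupta.
Homotopy type of the complex of free factors of a free group.
\emph{Proc. Lond. Math. Soc. (3)}, 121(6):1737--1765, 2020.

\bibitem[Bro82]{Brown}
K.~S. Brown.
\emph{Cohomology of groups}, volume~87 of Graduate Texts in Mathematics.
Springer-Verlag, 1982.

\bibitem[Br\"u26]{Brueck}
B.~Br\"uck.
Bond thickenings of the simplicial boundary of Outer space.
arXiv:2608.04456, 2026.

\bibitem[CV86]{CV}
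M.~Culler and K.~Vogtmann.
Moduli of graphs and automorphisms of free groups.
\emph{Invent. Math.}, 84(1):91--119, 1986.

\bibitem[CW26]{CW}
A.~Carter and B.~C. Ward.
From configuration spaces to graph complexes via FA-modules.
arXiv:2609.04033, 2026.

\bibitem[Har86]{Harer}
J.~L. Harer.
The virtual cohomological dimension of the mapping class group of an orientable surface.
\emph{Invent. Math.}, 84(1):157--176, 1986.

\bibitem[Hat95]{Hatcher}
A.~Hatcher.
Homological stability for automorphism groups of free groups.
\emph{Comment. Math. Helv.}, 70:39--62, 1995.

\bibitem[LV08]{LV}
A.~Lazarev and A.~A. Voronov.
Graph homology: Koszul and Verdier duality.
\emph{Adv. Math.}, 218(6):1878--1894, 2008.

\bibitem[McC79]{McCrory}
C.~McCrory.
Zeeman's filtration of homology.
\emph{Trans. Amer. Math. Soc.}, 250:147--166, 1979.

\bibitem[RW96]{RW}
A.~Robinson and S.~Whitehouse.
The tree representation of $\Sigma_{n+1}$.
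\emph{J. Pure Appl. Algebra}, 111:245--253, 1996.

\bibitem[Vog90]{Vogtmann}
K.~Vogtmann.
Local structure of some $\out(F_n)$-complexes.
\emph{Proc. Edinburgh Math. Soc. (2)}, 33(3):367--379, 1990.

\bibitem[War23]{Ward}
B.~C. Ward.
Stirling decomposition of graph homology in genus 1.
arXiv:2308.04229, 2023.

\bibitem[WW24a]{WW}
R.~D. Wade and T.~A. Wasserman.
Cohen--Macaulay complexes, duality groups, and the dualizing module of $\out(F_N)$.
arXiv:2405.05881, 2024.

\bibitem[WW24b]{WW1}
R.~D. Wade and T.~A. Wasserman.
Duality for Cohen--Macaulay complexes through combinatorial sheaves.
arXiv:2405.05873, 2024.

\bibitem[Zee63]{Zeeman}
E.~C. Zeeman.
Dihomology III. A generalization of the Poincar\'e duality for manifolds.
\emph{Proc. London Math. Soc. (3)}, 13:155--183, 1963.

\end{thebibliography}

\end{document}
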